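\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\title[Dihedral division algebras need not be cyclic]
{\textbf{Dihedral division algebras need not be cyclic, and the cyclicity
problem over Henselian fields}}
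\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowen and Saltman \cite{RS1} showed that a dihedral division algebra of odd
degree $n$ is cyclic when its center contains a primitive $n$-th root of
unity, and Matzri \cite{Ma} dispensed with the root of unity for $n=5$. We
prove that in general it is needed. In every odd degree $n$ divisible by a
prime square $p^2$ there is a dihedral division algebra which is not even a
crossed product, and there is a noncyclic one whose center contains the
roots of unity of order $n/p$. More generally, in degree $p^r$, with $p$ odd
and $r\geq2$, the cyclic group is the only Galois group of a maximal
subfield which forces cyclicity. These algebras remain noncyclic over
Henselian fields. In contrast, we prove that for every prime $p$, all
division algebras of degree $p$ over a Henselian field with finite, local,
global or algebraically closed residue field are cyclic, with no assumption
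on roots of unity, ramification or defect.
\end{abstract}

\maketitle

\section{\textbf{Background}}

We first fix notation and recall what is known. General references are
\cite{GS} for central simple algebras and \cite{NSW} for local and global
fields. Division algebras are finite dimensional and central over the field
named. The Brauer group is written additively, ${}_n\!\Br(F)$ is its
$n$-torsion, and $\zeta_n$ is a primitive $n$-th root of unity.

\begin{defn}
Let $G\leq S_n$ be transitive. A division algebra of degree $n$ is
\emph{split by $G$} if it has a separable maximal subfield $K$ whose Galois
closure has group $G$, acting on the $n$ embeddings of $K$. It is
\emph{dihedral} if it is split by the dihedral group $D_n$ of order $2n$,
\emph{cyclic} if it is split by the cyclic group $C_n$, and a \emph{crossed
product} if it has a Galois maximal subfield.
\end{defn}

A \emph{character} of $F$ is an element $\chi\in\h^1(F,\Q/\Z)$. It cuts out
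a cyclic extension $F(\chi)$, and together with $b\in F^\times$ it defines
the class $(\chi,b)\in\Br(F)$ of a cyclic algebra. This pairing is bilinear
and compatible with automorphisms of $F$. If $\zeta_n\in F$ has been chosen,
each $a\in F^\times$ has a Kummer character $\kappa_a=\kappa_a^{(n)}$, and
$(a,b)=(\kappa_a,b)$ is the class of the symbol algebra
$$F[X,Y\mid X^n=a,\ Y^n=b,\ YX=\zeta_nXY].$$
One has $(a,b)=-(b,a)$. If an automorphism $\sigma$ of $F$ satisfies
$\sigma\zeta_n=\zeta_n^g$, then $\sigma\kappa_a=g^{-1}\kappa_{\sigma a}$.

\begin{rem}\label{coprime}
If $L/F$ is Galois of degree prime to $n$, then restriction identifies each
of ${}_n\!\Br(F)$, $\h^1(F,\Z/n)$ and $F^\times/F^{\times n}$ with the Galois
invariants of the corresponding group for $L$.
\end{rem}

\begin{thm}[Albert]\label{albert}
Let $D$ be a division algebra of prime degree $p$ over $F$.
\begin{enumerate}
\item If $z^p\in F$ for some $z\in D-F$, then $D$ is cyclic
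\cite[Chapter XI, \S4]{Al1}.
\item If $\Char(F)=p$ and $D$ is split by a group $C_p\rtimes C_m$ with
$m\mid p-1$, then $D$ is cyclic \cite{Al2}.
\end{enumerate}
\end{thm}

Let $n$ be odd. Dihedral algebras of degree $n$ are known to be cyclic when
$\zeta_n\in F$ \cite{RS1,MT}, and more generally when $[F(\zeta_n):F]\leq2$
\cite{HKRT}, \cite[Theorem 13.6]{Vi}. Rowen and Saltman \cite{RS2} proved
similar results, again with roots of unity, for semidirect products with
$C_3$, $C_4$ and $C_6$. For $n=5$ Matzri \cite{Ma} removed all hypotheses on
$F$, and Belmans and Van den Bergh \cite{BV} have since proved that every
division algebra of degree $5$ is cyclic. Deciding which splitting groups
force which others is Problem 2.6 of \cite{ABGV}, and Albert's cyclicity
problem in prime degree is Problem 1.1 there.

We show that the theorem of Rowen and Saltman fails without roots of unity in
every odd degree which is not squarefree (Theorem \ref{noncrossed} and
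Corollary \ref{sharp}). We determine the groups which force cyclicity in
degree $p^r$, for $p$ odd and $r\geq2$ (Theorem \ref{groups}). Finally we
solve Albert's problem over Henselian fields with the residue fields listed
in the abstract (Theorem \ref{hensel} and Corollary \ref{henselcor}). We do
not solve it over arbitrary fields: there the case of prime degree $p\geq7$
remains open, even for dihedral algebras.

\section{\textbf{Preliminary results}}

The algebras split by semidirect products will be obtained by descending a
cyclic algebra.

\begin{lem}\label{descent}
Let $L/F$ be cyclic of degree $m$ prime to $n$, with generator $\sigma$, and
let $\rho\in(\Z/n)^\times$ have order $m$. Let $\chi$ be a character of $L$
with $n\chi=0$ and let $u\in L^\times$. Assume that
$$\sigma\chi=\rho\chi,\qquad \sigma(u)^\rho\equiv u\pmod{L^{\times n}},$$
and that $(\chi,u)$ has order $n$. Then there is a division algebra $D$ of
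degree $n$ over $F$, split by $C_n\rtimes\left<\rho\right>$, such that
$[D\otimes L]=(\chi,u)$.
\end{lem}

\begin{proof}
The class $(\chi,u)$ is fixed by $\sigma$, so it is the restriction of a
class $\alpha\in\Br(F)$ of order $n$. The field $E=L(\chi)$ has degree $n$
over $L$ and is Galois over $F$. As $m$ is prime to $n$, its group is
$C_n\rtimes\left<\rho\right>$. The fixed field $K$ of $\left<\rho\right>$ has
degree $n$ and Galois closure $E$. The class $\alpha_K$ is killed by $n$ and
by $[E:K]=m$, so it vanishes. Thus $\alpha$ has index $n$, and $K$ is a
maximal subfield of the division algebra in $\alpha$.
\end{proof}

The next two lemmas contain the method by which Brussel \cite{Bru}
constructed noncrossed products over $\Q(t)$.

\begin{lem}\label{laurent}
Let $k$ be a field with $\Char(k)\nmid n$, and let $p\mid n$ be a prime such
that $[k(\zeta_p):k]\nmid n$. Let $\alpha_0\in\Br(k)$ have order $n$ and let
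$\theta$ be a character of $k$ of order $p$. Then
$\alpha=\alpha_0+(\theta,t)\in\Br(k(t))$ has order $n$. If $\alpha$ is split
by a Galois extension $M/k(t)$ of degree $n$, then $k$ has a Galois
extension $\ell$ with the same group, which contains $k(\theta)$ and splits
$\alpha_0$.
\end{lem}

\begin{proof}
By Witt's theorem, $(\beta,\psi)\mapsto\beta+(\psi,t)$ is an isomorphism
$${}_n\!\Br(k)\oplus\h^1(k,\Z/n)\longrightarrow{}_n\!\Br(k((t))).$$
So $\alpha$ has order $n$ even over $k((t))$, and therefore
$\widehat M=M\otimes k((t))$ is a field. It is tame and Galois over
$k((t))$. Let $e$ be its ramification index. Its residue field $\ell$ is
Galois of degree $n/e$ over $k$ and contains $\zeta_e$. By hypothesis
$\zeta_p\notin\ell$, so $p\nmid e$. The residue of $\alpha_{\widehat M}=0$ is
$e\theta_\ell$, hence $\theta_\ell=0$. Then $\widehat M\cong\ell((s))$ splits
$\alpha_0$, and so does $\ell$. This forces $[\ell:k]=n$ and $e=1$.
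\end{proof}

\begin{lem}\label{embed}
Let $k$ be a global field and $\theta$ a character of order $p$ which is
ramified at a prime $q\nmid p$ with $\N q\not\equiv1\pmod{p^r}$. Then
$k(\theta)$ lies in no cyclic extension of $k$ of degree $p^r$.
\end{lem}

\begin{proof}
The inertia group at $q$ of such an extension would map onto the quotient of
order $p$, so it would be the whole group. A totally and tamely ramified
Galois extension of $k_q$ has degree dividing $\N q-1$.
\end{proof}

We also need to pass from a group to a larger one.

\begin{lem}\label{enlarge}
Let $H\leq G\leq S_n$ be transitive and let $\Char(F)=0$. If some noncyclic
division algebra $D$ over $F$ is split by $H$, then some noncyclic division
algebra over an extension of $F$ is split by $G$.
\end{lem}

\begin{proof}
Let $T\subset\PGL_n$ be the diagonal torus. Torsors under $T\rtimes S_n$
classify central simple algebras of degree $n$ together with a maximal
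\'etale subalgebra. So $D$, with its given subfield, comes from a torsor
under $T\rtimes G$. Let $U\to B$ be a versal $(T\rtimes G)$-torsor over $F$,
with $U$ open in a linear representation \cite[Part 1, \S5]{GMS}. Our torsor
is the fiber over some $b\in B(F)$. The generic fiber gives an algebra $D_1$
over $F(B)$. Since $U/T$ is irreducible, the \'etale subalgebra of $D_1$ is a
field whose Galois closure has group $G$.

As $B$ is smooth, $F(B)$ has a valuation centered at $b$ with residue field
$F$. Let $F^h$ be its Henselization. Then $D_1\otimes F^h$ comes from an
Azumaya algebra over the valuation ring with reduction $D$. Hence it is a
division algebra, with residue algebra $D$ and with the same value group as
$F^h$. If $M$ were a cyclic maximal subfield of $D_1$, then $M\otimes F^h$
would be unramified, there being no defect in residue characteristic zero.
Its residue field would be a cyclic maximal subfield of $D$.
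\end{proof}

\section{\textbf{The case of degree divisible by a square}}

\begin{thm}\label{noncrossed}
Let $n$ be odd, let $p\mid n$ be a prime, and let $p^r$ be the exact power of
$p$ dividing $n$. Let $k$ be a global field with $\Char(k)\nmid 2n$, such
that $[k(\zeta_p):k]=2$ and $\zeta_{p^r}\notin k(\zeta_p)$. Then there is a
dihedral division algebra of degree $n$ over $k(t)$ which is not a crossed
product.
\end{thm}

Whenever $p^2\mid n$ the hypotheses hold for $k=\Q(\zeta_p+\zeta_p^{-1})$. In
particular, if $9\mid n$ the center can be taken to be $\Q(t)$.

\begin{proof}
Put $k'=k(\zeta_p)$ and $\Gal(k'/k)=\left<\tau\right>$. The group
$\Gal(k(\zeta_{p^r})/k)\leq(\Z/p^r)^\times$ has order divisible by $2p$. By
Chebotarev's theorem $k$ has primes $q_1,q_2$, not dividing $2n$, with
$$\N q_1\equiv1\ (\mathrm{mod}\ p),\qquad
\N q_1\not\equiv1\ (\mathrm{mod}\ p^r),\qquad
\N q_2\equiv-1\ (\mathrm{mod}\ p^r).$$
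In $k'$ the prime $q_1$ splits into $\qq_1$ and $\tau\qq_1$, and $q_2$ has a
single extension $\qq_2$.

We choose a character $\chi_0$ of $k'$ and an element $u\in k'^\times$, with
$n\chi_0=0$, $\tau\chi_0=-\chi_0$ and $\tau u=u^{-1}$, such that
\begin{enumerate}
\item[(a)] at $\qq_1$, the character $\chi_0$ is unramified of order $n$ and
$u$ is a uniformizer;
\item[(b)] at $\qq_2$, the character $\chi_0$ is totally ramified of order
$p^r$ and $u$ is a unit whose residue is not a $p$-th power.
\end{enumerate}
To find $\chi_0$, prescribe an unramified character $\lambda$ of order $n$ at
$\qq_1$, and $-\tau\lambda$ at $\tau\qq_1$. At $\qq_2$ prescribe
$\kappa_\pi^{(p^r)}$, where $\pi$ is a uniformizer of $k_{q_2}$. This last
character is negated by $\tau$, since $\zeta_{p^r}\in k'_{\qq_2}$ is inverted
by $\tau$. As $n$ is odd, the Grunwald--Wang theorem gives a character $\psi$
of $k'$ with $n\psi=0$ and with these three components. We take
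$\chi_0=\frac{n+1}{2}(\psi-\tau\psi)$. To find $u$, choose $w\in k'$ which is
a uniformizer at $\qq_1$, a unit at $\tau\qq_1$, and a primitive root modulo
$\qq_2$, and put $u=w/\tau w$. Modulo $\qq_2$ we have $u\equiv w^{1-\N q_2}$,
and the exponent is prime to $p$.

The class $(\chi_0,u)$ is fixed by $\tau$, so it comes from some
$\alpha_0\in{}_n\!\Br(k)$. By (a) and (b), the local index of $\alpha_0$ is
$n$ at $q_1$ and $p^r$ at $q_2$. Since $\tau$ inverts both $u$ and $\zeta_p$,
the character $-\kappa_u^{(p)}$ comes from a character $\theta$ of $k$. It
has order $p$ and is ramified at $q_1$.

Now consider the character $\chi=\chi_0+\kappa_t^{(p)}$ of $k'(t)$. Since
$\tau$ fixes $t$ and inverts $\zeta_p$, we have $\tau\chi=-\chi$. Moreover
$$(\chi,u)=(\chi_0,u)+(-\kappa_u^{(p)},t)$$
is the restriction of $\alpha=\alpha_0+(\theta,t)$, which has order $n$ by
Lemma \ref{laurent}. By Lemma \ref{descent}, $\alpha$ is the class of a
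dihedral division algebra $D$ of degree $n$.

Suppose that $D$ is a crossed product. Lemma \ref{laurent} gives a Galois
extension $\ell/k$ of degree $n$ which contains $k(\theta)$ and splits
$\alpha_0$. Let $G$ be its group. The local degree of $\ell$ at $q_2$ is
divisible by $p^r$, so a decomposition group there contains a Sylow
$p$-subgroup $P$ of $G$. This local degree is odd, so the residue field does
not contain $\zeta_p$, and the ramification index is prime to $p$. Hence $P$
is cyclic.

The map $G\to\Gal(k(\theta)/k)$ identifies $P/P^p$ with an abelian quotient
of $G$. So the normalizer of $P$ acts trivially on $P/P^p$. It acts on $P$
through a group of order prime to $p$, and therefore centralizes $P$. By
Burnside's transfer theorem $G$ has a normal $p$-complement. Its fixed field
is cyclic of degree $p^r$ and contains $k(\theta)$, contrary to Lemma
\ref{embed}.
\end{proof}

\begin{rem}
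For $n=p^r$ the condition $\zeta_{p^r}\notin k(\zeta_p)$ cannot be dropped,
by \cite[Theorem 13.6]{Vi}. The algebra $D$ is a noncrossed product of the
kind found in \cite{Bru}. The new point is that the term $(\theta,t)$, which
causes the obstruction, can be absorbed into a dihedral character.
\end{rem}

\subsection{\textbf{An explicit example of degree $9$}}
Take $k=\Q$, $\omega=\zeta_3$, $q_1=7$ and $q_2=17$. The ring class group of
$\Z[\omega]$ of conductor $51$ is
$$(\Z[\omega]/51)^\times/(\Z/51)^\times\left<\omega\right>\ \cong\
\FF_{289}^\times/\FF_{17}^\times,$$
which is cyclic of order $18$. Let $\chi_0$ be a character of order $9$ of
this group. It is negated by complex conjugation and is totally ramified at
$17$. Put $w=1+3\omega$, which has norm $7$, and $u=w/\bar w$. Modulo $17$
the trace of $u$ is $3$ and the trace of $u^3$ is $1$, so $u$ has order $18$.
Thus neither $u$ nor $w$ is a cube modulo $17$. Since $w\equiv1\pmod3$, the
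value of $\chi_0$ on the prime $(w)$ has order $9$. So (a) and (b) hold, and
the cyclic algebra $(\chi_0+\kappa_t^{(3)},u)$ over $\Q(\omega)(t)$ descends
to a dihedral noncrossed product over $\Q(t)$.

\section{\textbf{An example with roots of unity}}

The preceding proof depends on the absence of $\zeta_p$. We now give a
different obstruction, which persists until the last root of unity has been
adjoined. In this section $p$ is an odd prime, and $C_{p^r}\rtimes C_m$
denotes the semidirect product with faithful action.

\begin{thm}\label{wild}
Let $1\leq s<r$ and let $m>1$ divide $p-1$. There is a field $F$ of
characteristic zero containing $\zeta_{p^s}$, and a division algebra $D$ of
degree $p^r$ over $F$ split by $C_{p^r}\rtimes C_m$, such that $D$ is not
Brauer equivalent to a product of $r-s$ cyclic algebras of degree dividing
$p^r$. In particular $D$ is not cyclic.
\end{thm}

\subsection{\textbf{The center}}
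Put $d=r-s$ and $q=p^d$. Let $\FF$ be a finite field of characteristic $p$,
and let $k$ be either $\FF(x,y)$ or $\FF((x))((y))$. In both cases $x,y$ is a
$p$-basis of $k$. Let $F_0$ be obtained by adjoining $\zeta=\zeta_{p^s}$ to
the fraction field of a Cohen ring of $k$. It is complete, with uniformizer
$\zeta-1$ and residue field $k$. We fix lifts of $x,y$ to $F_0$, denoted by
the same letters, and set
$$F=F_0(\pi),\qquad \zeta=1+\pi^qx.$$
This is an Eisenstein extension, so $F$ has uniformizer $\pi$ and residue
field $k$. For $f\neq0$ in $F$, or in an extension which still has
uniformizer $\pi$, we write $\bar f$ for the residue of $f\pi^{-v(f)}$.

Let $F'=F(\zeta')$, where $\zeta'^{\,q}=\zeta$, and write $\zeta'=1+\pi Z$.
Since $\pi^q$ divides $p$, the equation $(1+\pi Z)^q=1+\pi^qx$, divided by
$\pi^q$, is an integral equation for $Z$ with reduction $Z^q=x$. So $F'/F$
has degree $q$, uniformizer $\pi$ and residue field $k(x^{1/q})$. It follows
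that
\begin{equation}\label{normres}
\overline{\N_{F'/F}(w)}=\bar w^{\,q}\in k^q(x)\qquad\text{for all }
w\in F'^\times.
\end{equation}
We take $\zeta_{p^r}=\zeta'$ and $\zeta_p=\zeta'^{\,p^{r-1}}$. The following
lemma is classical (see \cite{BP}), and we include its proof.

\begin{lem}\label{norm}
Let $\chi$ be a character of $F$ with $p^r\chi=0$. Then
$p^{r-1}\chi=\kappa_f^{(p)}$ for some $f\in\N_{F'/F}(F'^\times)$.
\end{lem}

\begin{proof}
Write $\N=\N_{F'/F}$, $p^{r-1}\chi=\kappa_f^{(p)}$ and
$\chi_{F'}=\kappa_w^{(p^r)}$. Then $f\equiv w$ modulo $F'^{\times p}$. The
group $\Gal(F'/F)$ is generated by $\nu:\zeta'\mapsto\zeta'^{\,g}$, where
$g=1+p^s$. As $\chi_{F'}$ is invariant, $\nu w=w^gz^{p^r}$ for some $z\in F'$.
Apply the operator $S=\sum_{i=0}^{q-1}g^{q-1-i}\nu^i$, which satisfies
$S(\nu-g)=1-g^q=p^rh$ with $p\nmid h$. We get $w^h=\zeta'^{\,j}S(z)$ for some
$j$. Since $g\equiv1\pmod p$, this gives
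$$f^h\equiv\zeta'^{\,j}\N(z)\pmod{F'^{\times p}}.$$
Taking norms and using $\N(\zeta')=\zeta$, we find $\zeta^j\in F^{\times p}$,
so $p\mid j$. Hence $f^h/\N(z)$ lies in
$F^\times\cap F'^{\times p}=\left<\zeta\right>F^{\times p}$. As $\zeta$ is a
norm, $f$ is a norm up to a $p$-th power.
\end{proof}

\subsection{\textbf{Logarithmic derivatives}}
Let $k'$ be any field of characteristic $p$ with $p$-basis $x,y$, and let
$\partial_x,\partial_y$ be the corresponding derivations. Since
$\partial_y^p=0$, Jacobson's formula shows that every logarithmic derivative
$\beta=\partial_yb/b$ satisfies
\begin{equation}\label{jacobson}
\partial_y^{\,p-1}\beta=-\beta^p.
\end{equation}
Put $k'_j=k'^{\,p^j}(x)$. Thus $k'=k'_0\supset k'_1\supset\cdots$, and
$k'_1=\ker\partial_y$.

\begin{lem}\label{logder}
Let $\beta_1,\dots,\beta_M\in k'$ be logarithmic derivatives for
$\partial_y$ which are linearly independent over $\FF_p$ and linearly
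dependent over $k'_d$. Then $M\geq d+2$.
\end{lem}

\begin{proof}
Let $W_j$ be the set of vectors $(c_i)\in(k'_j)^M$ with $\sum c_i\beta_i=0$,
and let $V_j$ be its span over $k'$. Then
$0\neq V_d\subseteq\cdots\subseteq V_0$ and $\dim V_0=M-1$. It suffices to
show that each of these $d$ inclusions is strict.

For a subspace $V\subseteq k'^M$, let $V^{(p)}$ be the span of the
coordinatewise $p$-th powers of its elements. The reduced echelon basis of
$V^{(p)}$ consists of the $p$-th powers of the reduced echelon basis of $V$.
Take $1\leq j\leq d$ and $(c_i)\in W_j$. The $c_i$ are killed by
$\partial_y$, so \eqref{jacobson} gives $\sum c_i\beta_i^p=0$. Write
$c_i=\sum_{l=0}^{p-1}c_{il}^px^l$ with $c_{il}\in k'_{j-1}$. As
$1,x,\dots,x^{p-1}$ are independent over $k'^{\,p}$, we get
$\sum_ic_{il}\beta_i=0$ for each $l$. Therefore
$V_j\subseteq V_{j-1}^{(p)}$.

If $V_j=V_{j-1}$, it follows that $V_j=V_j^{(p)}$. Then the reduced echelon
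basis of $V_j$ has entries in $\FF_p$, contrary to the independence of the
$\beta_i$.
\end{proof}

\subsection{\textbf{The algebra}}

\begin{proof}[Proof of Theorem \ref{wild}]
Let $\gamma$ be a root of unity of order prime to $p$ such that $\gamma^m$
lifts a generator of $\FF^\times$. Then $L=F(\gamma)$ is unramified and
cyclic of degree $m$ over $F$. A generator $\sigma$ of its group satisfies
$\sigma\gamma=\rho\gamma$, where $\rho\in\Z_p^\times$ has order $m$. The
residue field $k'=k(\gamma)$ has $p$-basis $x,y$.

The field $L'=LF'$ has residue field $k'(x^{1/q})$, so it contains a unit $w$
with $\bar w^{\,q}=1-\gamma x$. Put
$$\chi_1=\Cor_{L'/L}\kappa_w^{(p^r)},\qquad
\chi=\sum_{i=0}^{m-1}\rho^{-i}\sigma^i\chi_1,\qquad
u=\prod_{i=0}^{m-1}\sigma^i(1-y/\gamma)^{\rho^i},$$
where the exponents are read modulo $p^r$. Then $\sigma\chi=\rho\chi$, and
$\sigma(u)^\rho\equiv u$ modulo $p^r$-th powers. We have
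$p^{r-1}\chi_1=\kappa^{(p)}_{a_1}$, where $a_1=\N_{L'/L}(w)$ has residue
$1-\gamma x$. So $p^{r-1}\chi=\kappa_a^{(p)}$ with
$a=\prod\sigma^i(a_1)^{\rho^{-i}}$. Summing over $i$ gives
\begin{equation}\label{dlog}
\partial_y\bar a=0,\qquad
\frac{\partial_x\bar a}{\bar a}=\frac{-m\gamma}{1-\gamma^mx^m},\qquad
\frac{\partial_y\bar u}{\bar u}=\frac{-m\gamma^{-1}}{1-\gamma^{-m}y^m}.
\end{equation}

For $f,b\in L^\times$ define
$$\delta(f,b)=\frac{\partial_x\bar f\,\partial_y\bar b-
\partial_y\bar f\,\partial_x\bar b}{\bar f\,\bar b}\in k'.$$
This is bilinear. It vanishes when $f+b=1$, because then $\bar f=1$, or
$\bar b=1$, or $\bar f+\bar b\in\{0,1\}$. By the Merkurjev--Suslin theorem
$K_2(L)/p\cong{}_p\!\Br(L)$ \cite{MS}, it defines a homomorphism
$\delta:{}_p\!\Br(L)\to k'$. By \eqref{dlog}, $\delta$ does not vanish on
$p^{r-1}(\chi,u)=(a,u)$. So $(\chi,u)$ has order $p^r$. Lemma \ref{descent}
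gives a division algebra $D$ of degree $p^r$ over $F$, split by
$C_{p^r}\rtimes C_m$, with $[D\otimes L]=(\chi,u)$.

Suppose that $[D]=\sum_{i=1}^d(\psi_i,b_i)$, where the $\psi_i$ are
characters of $F$ killed by $p^r$ and $b_i\in F^\times$. By Lemma \ref{norm}
and \eqref{normres}, $p^{r-1}\psi_i=\kappa^{(p)}_{f_i}$ with
$\bar f_i\in k^q(x)$. In particular $\partial_y\bar f_i=0$. Multiplying by
$p^{r-1}$, extending scalars to $L$ and applying $\delta$, we obtain
\begin{equation}\label{relation}
\frac{\partial_x\bar a}{\bar a}\cdot\frac{\partial_y\bar u}{\bar u}=
\sum_{i=1}^d\frac{\partial_x\bar f_i}{\bar f_i}\cdot
\frac{\partial_y\bar b_i}{\bar b_i}.
\end{equation}
The first factor of each term lies in $k'_d$, and on the left it is nonzero.
Choose an $\FF_p$-basis of the span of the $\partial_y\bar b_i/\bar b_i$. It
has at most $d$ elements and lies in $k$. The element
$\partial_y\bar u/\bar u$ does not lie in $k$, by \eqref{dlog}. Adjoining it
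we get at most $d+1$ logarithmic derivatives which are independent over
$\FF_p$, and dependent over $k'_d$ by \eqref{relation}. This contradicts
Lemma \ref{logder}.
\end{proof}

\begin{cor}\label{sharp}
If $n$ is odd and $p^2\mid n$, there is a noncyclic dihedral division algebra
of degree $n$ whose center has characteristic zero and contains
$\zeta_{n/p}$.
\end{cor}

\begin{proof}
Write $n=p^rn'$ with $p\nmid n'$. In the construction above take $m=2$,
$s=r-1$, $k=\FF(x,y)$ with $\zeta_{n'}\in\FF$, and
$u=(1-y/\gamma)/(1+y/\gamma)$. Then $\zeta_{n/p}\in F$. The character
$\chi'=\kappa^{(n')}_{a'}$, where $a'=(1-\gamma x)/(1+\gamma x)$, is negated
by $\sigma$. The class $(\chi',u)$ is unramified. Its reduction over $k'$ has
residue $a'^{\pm1}$ along $y=\gamma$, so it has order $n'$. Lemma
\ref{descent}, applied to $\chi+\chi'$ and $u$, gives a dihedral division
algebra of degree $n$. Its $p$-primary component is $D$, so it is not cyclic.
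\end{proof}

\begin{rem}
The use of differential forms on an imperfect residue field to detect Brauer
classes is due to Kato \cite{Ka}. The fact that the cyclotomic extension
constrains the residue fields of cyclic $p$-extensions goes back to Miki
\cite{Mi}.
\end{rem}

\subsection{\textbf{Arbitrary groups}}
We use two theorems from number theory.
\begin{itemize}
\item (Shafarevich, see \cite[Chapter VII, \S5]{NSW}.) If $k_v/\Q_p$ is
finite and $\zeta_p\notin k_v$, the maximal pro-$p$ quotient of the absolute
Galois group of $k_v$ is free of rank $[k_v:\Q_p]+1$.
\item (Neukirch \cite{Ne}, see \cite[Chapter IX, \S5]{NSW}.) Let $k$ be a
number field with $\zeta_p\notin k$, and $P$ a finite $p$-group. Given
homomorphisms to $P$ from the local Galois groups at finitely many primes,
there is a surjection from the absolute Galois group of $k$ onto $P$ which
induces them up to conjugacy.
\end{itemize}

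\begin{thm}\label{groups}
Let $n=p^r$, with $p$ odd and $r\geq2$, and let $G\leq S_n$ be transitive.
Every division algebra of characteristic zero which is split by $G$ is cyclic
if and only if $G$ is cyclic.
\end{thm}

\begin{proof}
Assume that $G$ is not cyclic. By Lemma \ref{enlarge} it suffices to find a
noncyclic division algebra of characteristic zero split by a transitive
subgroup of $G$. A Sylow $p$-subgroup $P$ of $G$ is transitive. Recall that
the group generated by an $n$-cycle is its own centralizer in $S_n$.

Suppose first that $P$ is cyclic. If $P$ were its own normalizer, Burnside's
theorem would give a normal $p$-complement in $G$. Its orbits would have size
both prime to $p$ and dividing $n$, so it would be trivial and $G=P$. Hence
the normalizer of $P$ is $C_n\rtimes C_m$ with $1<m\mid p-1$, and Theorem
\ref{wild} applies.

Suppose now that $P$ is not cyclic. Let $\theta$ be a character of $P$ of
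order $p$ which vanishes on a point stabilizer $S$, and choose $g\in P$ with
$\theta(g)\neq0$. There are $h\in P$ and $c\in(\Z/n)^\times$ with
$$hgh^{-1}=g^c,\qquad c\neq1.$$
Indeed, if $g$ has order less than $n$, take $h=1$ and $c=1+p^{r-1}$.
Otherwise $g$ is an $n$-cycle and $\left<g\right>\neq P$, and we take for $h$
an element of $P-\left<g\right>$ which normalizes $\left<g\right>$.

Choose a number field $k$ in which $p$ is unramified and has two prime
divisors $v_1,v_2$ of degree at least the number of generators of $P$. Then
$\Gal(k(\zeta_n)/k)=(\Z/n)^\times$, so $k$ has a prime $q_1\nmid p$ with
$\N q_1\equiv c\pmod n$. Map the local Galois groups at $v_1$ and $v_2$ onto
$P$. Map the tame Galois group at $q_1$ to $P$ by sending a generator of
inertia to $g$ and a Frobenius element to $h$. Neukirch's theorem gives a
$P$-extension of $k$ with this local behavior. Let $K$ be the fixed field of
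$S$. It contains $k(\theta)$, which is ramified at $q_1$, and it has local
degree $n$ at $v_1$ and $v_2$.

Let $\alpha_0\in\Br(k)$ have invariants $1/n$ at $v_1$, $-1/n$ at $v_2$, and
$0$ elsewhere. The class $\alpha_0+(\theta,t)$ has order $n$ and is split by
$K(t)$. So its division algebra has degree $n$ and is split by $P$. By Lemmas
\ref{laurent} and \ref{embed} it is not cyclic.
\end{proof}

\begin{rem}
Noncyclic algebras with a radical maximal subfield, whose group lies in
$C_n\rtimes(\Z/n)^\times$, were constructed by Albert \cite{Al3} and by
Matzri, Rowen and Vishne \cite{MRV}. The assumption $r\geq2$ is necessary in
Theorem \ref{groups}, since all division algebras of degree $3$ or $5$ are
cyclic.
\end{rem}

\section{\textbf{The case of prime degree}}

The algebra of Theorem \ref{noncrossed} remains a noncrossed product over
$k((t))$, which is Henselian with global residue field. For
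$k=\FF((x))((y))$, the center in Theorem \ref{wild} is Henselian for a
valuation of rank three with finite residue field. We now show that no
algebra of prime degree, dihedral or not, behaves in this way.

Valuations in this section have arbitrary rank. A Henselian valuation on $F$
extends uniquely to each division algebra $D$ over $F$, and $\overline D$
denotes the residue division algebra. We write $O_F$ for the valuation ring,
$\mm_F$ for its maximal ideal, and $\bar a$ for the residue of $a$.

\begin{thm}\label{hensel}
Let $F$ be a Henselian field with residue field $k$, and let $D$ be a
division algebra of prime degree $p$ over $F$. Then at least one of the
following holds:
\begin{enumerate}
\item $D$ is cyclic;
\item $\overline D$ is a noncyclic division algebra of degree $p$ with center
$k$;
\item $\Char(F)=0$, $\Char(k)=p$, and $\overline D$ is a subfield of
$k^{1/p}$ of degree $p^2$ over $k$.
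\end{enumerate}
\end{thm}

The main step concerns algebras like the quasi-symbols of \cite{Vi,Ma}. As in
\cite{Ma}, we look for an element whose powers have trace zero. The equations
have degrees $1,\dots,p-1$, but on a suitable family of elements they all
become linear over the residue field.

\begin{prop}\label{key}
Let $F$ be Henselian of characteristic zero and residue characteristic $p$.
Let $L/F$ be Galois with group $\Delta$ of order prime to $p$, and let
$\zeta=\zeta_p\in L$. Let $D$ be a division algebra of degree $p$ over $F$
with $[D\otimes L]=(a,b)$, where $a\in O_L^\times$ and $b\in1+\mm_L$. Assume
that there are homomorphisms $\varphi,\psi:\Delta\to\FF_p^\times$ such that,
for all $\sigma\in\Delta$,
\begin{equation}\label{eigen}
\sigma a\in a^{\varphi(\sigma)}L^{\times p},\qquad
\sigma b\in b^{\psi(\sigma)}L^{\times p},\qquad
\sigma\zeta=\zeta^{\varphi(\sigma)\psi(\sigma)}.
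\end{equation}
Then $D$ is cyclic.
\end{prop}

\begin{proof}
Let $\ell$ be the residue field of $L$. If $\bar a\in\ell^p$ we multiply $a$
by a $p$-th power so that $\bar a=1$. Let $S$ be the symbol algebra $(a,b)$,
with generators $X,Y$. It is a division algebra, since $p\nmid[L:F]$.

\emph{The action of $\Delta$.} Consider the ring automorphisms of $S$ which
induce an element of $\Delta$ on $L$ and preserve each of the groups
$L^\times\left<X\right>$ and $L^\times\left<Y\right>$. By \eqref{eigen},
every $\sigma\in\Delta$ extends to such an automorphism,
$$X\mapsto c_\sigma X^{\varphi(\sigma)},\qquad
Y\mapsto d_\sigma Y^{\psi(\sigma)},$$
where the exponents are represented by integers. Those which are trivial on
$L$ multiply $X$ and $Y$ by powers of $\zeta$, and form a group of order
$p^2$. By the Schur--Zassenhaus theorem the extensions can be chosen to form
an action of $\Delta$ on $S$. The fixed algebra has degree $p$ over $F$ and
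becomes isomorphic to $D$ over $L$. By Remark \ref{coprime} we may identify
it with $D$.

The scalars $c_\sigma,d_\sigma$ are units, so $\Delta$ preserves the orders
$$B=O_L[X]\ \subset\ A=\bigoplus_{0\leq i,j<p}O_LX^iY^j.$$
Since $\bar\zeta=1$, the ring $A/\mm_LA$ is commutative and equals
$\bar B[Y]/(Y-1)^p$, where $\bar B=\ell[X]/(X^p-\bar a)$. Let
$\lambda=\frac1p\Trd$. It takes the coefficient of $X^0Y^0$, so it maps $A$
to $O_L$, and it commutes with $\Delta$. The form $\lambda(gg')$ is
nondegenerate on $\bar B$, as $\bar a\neq0$.

\emph{An invariant element $e$.} Put $e_0=1+Y+\cdots+Y^{p-1}$. From
$\bar b=1$ we get $\bar d_\sigma=1$, so $\sigma e_0\equiv e_0$ modulo
$\mm_LA$. Let $e$ be the average of $e_0$ over $\Delta$. It is invariant, and
$e\equiv e_0\equiv(Y-1)^{p-1}$. Hence, modulo $\mm_LA$,
\begin{equation}\label{e}
e^2\equiv0,\qquad \lambda(ge)\equiv\lambda(g)\quad\text{for }g\in B.
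\end{equation}

\emph{A generator of $B$.} We claim that there are $z_0\in B$ and a
homomorphism $\varepsilon:\Delta\to\mu_{p-1}(F)$ such that
$\bar B=\ell[\bar z_0]$ and $\sigma z_0=\varepsilon(\sigma)z_0$. If
$\bar a\notin\ell^p$, then $\bar B$ is a purely inseparable field extension
of $\ell$, so $\Delta$ acts on $\bar B$ and on $\ell$ with the same kernel.
Thus $[\bar B^\Delta:\ell^\Delta]=p$. We lift an element of
$\bar B^\Delta-\ell$, average it, and take $\varepsilon=1$. If $\bar a=1$,
then $\bar c_\sigma=1$, so in $\bar B$ we have
$\sigma(X-1)\equiv\varphi(\sigma)(X-1)$ modulo $(X-1)^2$. Let $\varepsilon$
be the lift of $\varphi$ given by Hensel's lemma, and put
$$z_0=\frac1{|\Delta|}\sum_{\sigma\in\Delta}
\varepsilon(\sigma)^{-1}\sigma(X-1).$$
Then $\bar z_0\equiv X-1$ modulo $(X-1)^2$, and the claim follows.

\emph{The equations.} We look for $c\in B$ such that
\begin{equation}\label{system}
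\lambda\big((z_0+ce)^i\big)=0\quad(1\leq i\leq p-1),\qquad
\lambda(z_0^{p-1}c)=0.
\end{equation}
These are $p$ polynomial equations over $O_L$ in the $p$ coordinates of $c$.
By \eqref{e} their reductions modulo $\mm_L$ are
$$\lambda(\bar z_0^{\,i})+i\,\lambda(\bar z_0^{\,i-1}\bar c)=0
\quad(1\leq i\leq p-1),\qquad \lambda(\bar z_0^{\,p-1}\bar c)=0.$$
This system is linear. Its matrix is invertible, because
$1,\bar z_0,\dots,\bar z_0^{\,p-1}$ is a basis of $\bar B$ and the form is
nondegenerate. By Hensel's lemma \eqref{system} has exactly one solution
$c\in B$. For each $\sigma$ the element $\varepsilon(\sigma)^{-1}\sigma c$ is
also a solution, so it equals $c$.

Thus $z=z_0+ce$ satisfies $\sigma z=\varepsilon(\sigma)z$. It is nonzero,
since its image modulo $\mm_L$ and $Y-1$ is $\bar z_0$. By Newton's
identities $z^p\in L$. Finally $z^{p-1}$ is invariant, so it lies in $D$. It
is nonzero of trace zero, hence not central, and its $p$-th power lies in
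$F$. Theorem \ref{albert}(1) shows that $D$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hensel}]
We may assume that $p$ is odd. Let $K$ be a separable maximal subfield of
$D$.

Suppose first that $K/F$ is unramified, meaning that its residue extension is
separable of degree $p$. By \cite[\S5]{JW}, a division algebra with an
unramified splitting field has no defect, the center $Z$ of $\overline D$ is
abelian Galois over $k$, and $[Z:k]$ equals the ramification index. So
$p^2=[\overline D:Z][Z:k]^2$. Either $\overline D=Z$ is cyclic of degree $p$
over $k$, or $\overline D$ has center $k$ and degree $p$. Unless (2) holds,
$\overline D$ therefore contains a cyclic extension of $k$ of degree $p$. A
lift to $D$ of a generator of this extension generates an unramified cyclic
maximal subfield, and (1) holds.

Suppose now that $K/F$ is not unramified. Let $E$ be its Galois closure and
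$G=\Gal(E/F)\leq S_p$. The inertia group is a nontrivial solvable normal
subgroup of $G$. A minimal normal subgroup of $G$ inside it is abelian and
transitive, hence of order $p$. So $G=C_p\rtimes C_m$ with $m\mid p-1$. If
$\Char(F)=p$ we are done by Theorem \ref{albert}(2).

Otherwise put $L=E^{C_p}(\zeta)$, where $\zeta=\zeta_p$. The group
$\Delta=\Gal(L/F)$ has order prime to $p$. Write $KL=L(a^{1/p})$ and
$[D\otimes L]=(a,b)$. As $KL/F$ is Galois, there is a homomorphism $\varphi$
satisfying the first condition of \eqref{eigen}. Define $\psi$ by the third
condition. The invariance of $[D\otimes L]$ gives
$(a,b)=(a,\sigma(b)^{1/\psi(\sigma)})$ for every $\sigma$. So we may replace
$b$ by
\begin{equation}\label{average}
\prod_{\sigma\in\Delta}\sigma(b)^{1/(|\Delta|\psi(\sigma))},
\end{equation}
with exponents read modulo $p$, and then all of \eqref{eigen} holds. Since
$(a,b)=(b^{-1},a)$, the conditions are symmetric in $a$ and $b$.

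If $\varphi=1$, we may take $a\in F$ by Remark \ref{coprime}. Then
$F(a^{1/p})$ splits $D$, and $D$ is cyclic by Theorem \ref{albert}(1). The
same holds if $\psi=1$. So assume that both are nontrivial. As $\Delta$ acts
trivially on the value group of $L$, \eqref{eigen} shows that the values of
$a$ and $b$ are divisible by $p$. We may therefore take $a$ and $b$ to be
units. If $\Char(k)\neq p$, then $KL/L$ is unramified of degree $p$. Since
$KL/K$ is Galois of degree prime to $p$, the extension $K/F$ would be
unramified as well. Hence $\Char(k)=p$ and $\Char(F)=0$.

Let $\ell$ be the residue field of $L$. There are three cases.

If $\bar a\in\ell^p$, we may assume that $\bar a=1$. Proposition \ref{key}
applies with the roles of $a$ and $b$ exchanged.

If $\bar a\notin\ell^p$ and $\bar b\in\ell^p(\bar a)$, then $KL$ has residue
field $\ell(\bar a^{1/p})$, and $\bar b$ is the residue of the norm of a unit
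of $KL$. Dividing $b$ by this norm does not change $(a,b)$, and gives
$\bar b=1$. We apply \eqref{average} again, which preserves $\bar b=1$, and
use Proposition \ref{key}.

If $\bar a\notin\ell^p$ and $\bar b\notin\ell^p(\bar a)$, the residues of the
generators $X,Y$ of $D\otimes L$ commute and generate the field
$R=\ell(\bar a^{1/p},\bar b^{1/p})$ of degree $p^2$ over $\ell$. So $R$ is
the whole residue algebra of $D\otimes L$. Averaging over $\Delta$ gives
$\overline D=R^\Delta$ and $k=\ell^\Delta$. The group $\Delta$ acts on $R$
and on $\ell$ with the same kernel, so $[\overline D:k]=p^2$. The $p$-th
powers of the elements of $\overline D$ lie in $\ell^\Delta=k$, and (3)
holds.
\end{proof}

\begin{cor}\label{henselcor}
Let $F$ be a Henselian field whose residue field is algebraic over a finite
field, algebraically closed, local or global. Then every division algebra of
squarefree degree over $F$ is cyclic. In particular this holds over every
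higher local field.
\end{cor}

\begin{proof}
Over such a residue field $k$ all division algebras are cyclic, and
$[k:k^p]\leq p$ if $\Char(k)=p$. This excludes (2) and (3) in Theorem
\ref{hensel}. A division algebra of squarefree degree is a tensor product of
division algebras of distinct prime degrees, and a tensor product of cyclic
algebras of coprime degrees is cyclic.
\end{proof}

\begin{rem}
When $\Char(k)\neq p$, Theorem \ref{hensel} follows from the structure theory
of tame division algebras \cite{JW}, and when $\Char(F)=p$ it rests on
\cite{Al2}. Wild algebras of degree $p$ were studied by Saltman \cite{Sa} and
Kato \cite{Ka} for complete discrete valuations, and by Tignol \cite{Ti} for
Henselian ones. What is added here is Proposition \ref{key}, which treats
mixed characteristic for valuations of any rank, allows defect, and needs no
roots of unity in $F$. We do not know whether an algebra as in (3) can be
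noncyclic.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Al1} A. A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc.
Colloq. Publ. 24, 1961.

\bibitem{Al2} A. A. Albert, \emph{A note on normal division algebras of prime
degree}, Bull. Amer. Math. Soc. 44 (1938), 649--652.

\bibitem{Al3} A. A. Albert, \emph{Non-cyclic algebras with pure maximal
subfields}, Bull. Amer. Math. Soc. 44 (1938), 576--579.

\bibitem{ABGV} A. Auel, E. Brussel, S. Garibaldi and U. Vishne, \emph{Open
problems on central simple algebras}, Transform. Groups 16 (2011), 219--264.

\bibitem{BV} P. Belmans and M. Van den Bergh, \emph{Division algebras of
degree 5 are cyclic}, arXiv:2612.05994.

\bibitem{BP} F. Bertrandias and J.-J. Payan, \emph{$\Gamma$-extensions et
invariants cyclotomiques}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972),
517--543.

\bibitem{Bru} E. Brussel, \emph{Noncrossed products and nonabelian crossed
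products over $\Q(t)$ and $\Q((t))$}, Amer. J. Math. 117 (1995), 377--393.

\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological
Invariants in Galois Cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc.,
2003.

\bibitem{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and
Galois Cohomology}, Cambridge Univ. Press, 2006.

\bibitem{HKRT} D. Haile, M.-A. Knus, M. Rost and J.-P. Tignol, \emph{Algebras
of odd degree with involution, trace forms and dihedral extensions}, Israel
J. Math. 96 (1996), 299--340.

\bibitem{JW} B. Jacob and A. Wadsworth, \emph{Division algebras over
Henselian fields}, J. Algebra 128 (1990), 126--179.

\bibitem{Ka} K. Kato, \emph{Galois cohomology of complete discrete valuation
fields}, Lecture Notes in Math. 967, Springer, 1982, 215--238.

\bibitem{MT} P. Mammone and J.-P. Tignol, \emph{Dihedral algebras are
cyclic}, Proc. Amer. Math. Soc. 101 (1987), 217--218.

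\bibitem{Ma} E. Matzri, \emph{All dihedral division algebras of degree five
are cyclic}, Proc. Amer. Math. Soc. 136 (2008), 1925--1931; arXiv:1402.0340.

\bibitem{MRV} E. Matzri, L. H. Rowen and U. Vishne, \emph{Non-cyclic algebras
with $n$-central elements}, Proc. Amer. Math. Soc. 140 (2012), 513--518.

\bibitem{MS} A. S. Merkurjev and A. A. Suslin, \emph{$K$-cohomology of
Severi--Brauer varieties and the norm residue homomorphism}, Math. USSR Izv.
21 (1983), 307--340.

\bibitem{Mi} H. Miki, \emph{On $\Z_p$-extensions of complete $p$-adic power
series fields and function fields}, J. Fac. Sci. Univ. Tokyo Sect. IA 21
(1974), 377--393.

\bibitem{Ne} J. Neukirch, \emph{On solvable number fields}, Invent. Math. 53
(1979), 135--164.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of
Number Fields}, second edition, Springer, 2008.

\bibitem{RS1} L. H. Rowen and D. J. Saltman, \emph{Dihedral algebras are
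cyclic}, Proc. Amer. Math. Soc. 84 (1982), 162--164.

\bibitem{RS2} L. H. Rowen and D. J. Saltman, \emph{Semidirect product
division algebras}, Israel J. Math. 96 (1996), 527--552.

\bibitem{Sa} D. J. Saltman, \emph{Division algebras over discrete valued
fields}, Comm. Algebra 8 (1980), 1749--1774.

\bibitem{Ti} J.-P. Tignol, \emph{Classification of wild cyclic field
extensions and division algebras of prime degree over a Henselian field},
Contemp. Math. 131, Part 2 (1992), 491--508.

\bibitem{Vi} U. Vishne, \emph{Galois cohomology of fields without roots of
unity}, J. Algebra 279 (2004), 451--492.

\end{thebibliography}

\end{document}
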